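\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\title{Sharp bounds for Ramsey games with giants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\whp}{\textbf{whp}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\maketitle

\begin{abstract}
Bohman, Frieze, Krivelevich, Loh and Sudakov studied games in which the edges of a sparse random graph are colored with $r$ colors, so as to avoid, or to create, a giant component in every color. They showed that offline avoidance is possible precisely up to the $r$-orientability threshold. We prove that below this threshold, the least possible order of the largest monochromatic component is typically exactly $\lceil \Delta/r\rceil+1$, where $\Delta\sim \log n/\log\log n$ is the maximum degree. The best previous upper bound was $n^{1-c}$. We also show that the number of rounds needed to create giants in all colors online is
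\[
\Big(\tfrac12\log r-\tfrac12\log\log r-\tfrac{\log 2}{2}\log^* r+O(1)\Big)n .
\]
This closes the gap between their bounds $\Omega(\log r)\,n$ and $O(\sqrt r)\,n$.
\end{abstract}

\section{Introduction}

Let $G_{n,m}$ denote a uniformly random graph with $n$ vertices and $m$ edges. Erd\H{o}s and R\'enyi found that its component structure changes abruptly near $m=n/2$. With $(1-\epsilon)n/2$ edges, \whp\footnote{With high probability, that is, with probability tending to 1 as $n\to\infty$.} every component has order $O(\log n)$, whereas with $(1+\epsilon)n/2$ edges there is \whp\ a giant component, of order linear in $n$.

Much later work asks how far a player can move this transition. In the Achlioptas process, for instance, the player keeps one of two random edges in each round, and can thereby delay the giant \cite{BF, SW} or hasten it \cite{BKr}. Bohman, Frieze, Krivelevich, Loh and Sudakov \cite{BFKLS} introduced a Ramsey-type version, in which each edge must receive one of $r\ge2$ colors. The player wants either no color class, or every color class, to contain a giant. In the \emph{offline} game the whole graph is visible in advance, and in the \emph{online} game each edge is colored when it arrives. In this paper we sharpen their results on offline avoidance and on online creation.

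We begin with avoidance. Write $\mc_r(G)$ for the minimum, over all $r$-edge-colorings of $G$, of the order of the largest monochromatic component. A graph is \emph{$r$-orientable} if it has an orientation with all in-degrees at most $r$. This property has a sharp threshold $m=\psi_r n$ in $G_{n,m}$, found in \cite{CSW, FR}. The first main theorem of \cite{BFKLS}, obtained independently by Sp\"ohel, Steger and Thomas \cite{SST}, says that \whp\ $\mc_r(G_{n,m})$ is $o(n)$ for $m<(\psi_r-\epsilon)n$, and $\Omega(n)$ for $m>(\psi_r+\epsilon)n$. Above the threshold, Krivelevich \cite{Kr} showed that there is even a monochromatic cycle of linear length. Below it, the best bound we know of is $n^{1-c}$ with $c=c(r,\epsilon)>0$, from \cite{SST}. Anastos and Bal \cite{AB} proved polynomial bounds for random regular and $k$-out graphs.

A vertex of maximum degree $\Delta$ is the center of a monochromatic star with $\lceil\Delta/r\rceil$ edges, whatever the coloring. Our first result is that, all the way up to the threshold, nothing larger is forced.

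\begin{theorem}\label{thm:offline}
Fix $r\ge2$ and $\epsilon>0$, and let $\epsilon n\le m\le(\psi_r-\epsilon)n$. Let $\Delta$ be the maximum degree of $G_{n,m}$. Then \whp
\[
\mc_r(G_{n,m})\ =\ \left\lceil \frac{\Delta}{r}\right\rceil+1\ =\ (1+o(1))\frac{\log n}{r\log\log n}.
\]
\end{theorem}

\noindent\textbf{Remark.}\, By monotonicity, the last expression is an upper bound for all smaller $m$ too.

\vspace{3mm}

We turn to online creation. As in \cite{BFKLS}, each round presents a uniformly random pair of vertices, independently of the past. We treat a repeated pair as a new edge. The probability of seeing no repetition in $O(n)$ rounds is bounded away from zero, so our statements also hold for the process without repetitions.

It was shown in \cite{BFKLS} that about $0.043\,n\log_2 r$ rounds are necessary to create giants in all colors, and that $(\frac12+o(1))\sqrt r\,n$ rounds suffice. The authors asked for this gap to be closed, and in particular whether there is a lower bound of the form $r^an$ with $a>0$. We show that there is not, and we determine the coefficient of $n$ up to an additive constant. Let $\log^{(j)}$ be the $j$-fold iterated logarithm, let $\log^* r$ be the least $j$ with $\log^{(j)}r\le1$, and put
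\[
\tau_r\ =\ \frac12\log r-\frac12\log\log r-\frac{\log 2}{2}\log^* r .
\]

\begin{theorem}\label{thm:online}
There is an absolute constant $\kappa$ such that the following hold for every fixed $r\ge2$.
\begin{description}
\item[(i)] For every online algorithm, after $(\tau_r-\kappa)n$ rounds, \whp\ some color class has all components of order $O(\log n)$.
\item[(ii)] There is a randomized online algorithm for which, after $(\tau_r+\kappa)n$ rounds, \whp\ every color class has a component of order at least $n/(\kappa r)$.
\end{description}
\end{theorem}

Informally, the three terms of $\tau_r$ arise as follows. A component that takes every edge touching it grows by a factor of about $e^{2t}$ in $tn$ rounds. There is room for each color to have about $n/r^2$ components of order $r$, and these join into a giant in $O(n)$ further rounds. This gives the first term. The second appears because unusually lucky components reach order $\log r$ within $O(n)$ rounds. Finally, two components of the same color occasionally merge. The player can collect such doubled components and discard the others. It turns out that this can be done $\log^*r+O(1)$ times, and no more.

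Section \ref{sec:prelim} collects the results that we quote. Theorem \ref{thm:offline} is proved in Section \ref{sec:offline}, and Theorem \ref{thm:online} in Section \ref{sec:online}. We close with some open problems. Logarithms are natural, and $y_+=\max\{y,0\}$. Unless stated otherwise, asymptotic notation refers to $n\to\infty$ with all other parameters fixed. We do not round quantities of order $n$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Probabilistic tools}

We use the Local Lemma in its symmetric form (see \cite{AS}).

\begin{fact}\label{fact:LLL}
Suppose that each of finitely many events has probability at most $p$, and is mutually independent of all but at most $b$ of the others. If $ep(b+1)\le1$, then with positive probability none of them occurs.
\end{fact}

For the online game we let the rounds take place at the points of an independent Poisson process of rate $n-1$, which an algorithm can simulate for itself. Then edges arrive on each pair of vertices independently at rate $2/n$, and \whp\ there are $(t+o(1))n$ rounds by time $t$. The next statement is a special case of the Poincar\'e inequality for Poisson processes (see \cite[Chapter 18]{LP}).

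\begin{fact}\label{fact:poincare}
Let $F$, with $|F|\le n$, be a function of the edges arriving in a bounded time interval, and of their arrival times. Suppose that inserting any given edge at any given time changes $F$ by an amount with second moment $O(1)$, uniformly. Then $F$ has variance $O(n)$, so \whp\ $F=\E{F}+o(n)$.
\end{fact}

A \emph{Yule process} is a pure birth process, for us always jumping from $j$ to $j+1$ at rate $2j$. Its distribution is classical (see \cite{AN}).

\begin{fact}\label{fact:yule}
Let $\lambda=e^{2t}$. Started from $k$, the Yule process at time $t$ has mean $k\lambda$ and variance $k\lambda(\lambda-1)$. For $k=1$ its value $Y$ is geometric, and $\E{(Y-1)(Y-2)}=2(\lambda-1)^2$.
\end{fact}

\subsection{Sparse graphs and susceptibility}

The three parts of the next fact can be found in \cite{CSW, FR}, \cite[Section 3]{BFKLS} and \cite{FK}, respectively.

\begin{fact}\label{fact:basic}
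Fix $r\ge 2$ and $\epsilon>0$, and let $\epsilon n\le m\le(\psi_r-\epsilon)n$. There is a constant $\beta>0$ such that \whp\ $G_{n,m}$ is $r$-orientable, every set $S$ of at most $\beta n$ vertices spans at most $\frac32|S|$ edges, and the maximum degree is $(1+o(1))\frac{\log n}{\log\log n}$.
\end{fact}

A \emph{pseudoforest} is a graph with at most one cycle in each component. The following theorem is due to Grout and Moore \cite{GM}.

\begin{fact}\label{fact:GM}
Let $r\ge2$ and $d\ge1$. Suppose that every vertex set $S$ of a graph spans at most $\big(r-\frac{r}{d+r}\big)|S|$ edges. Then the graph decomposes into $r$ pseudoforests, one of which has at most $d$ edges in each component.
\end{fact}

The \emph{susceptibility} of an $n$-vertex graph is $\frac1n\sum_C|C|^2$, summed over its components. The graph has a \emph{$K,c$ component tail} if, for each $s$, at most $Ke^{-cs}n$ vertices lie in components of order at least $s$. All of its components then have order $O(\log n)$. We need a special case of a theorem of Spencer and Wormald \cite[Theorem 3.1]{SW}, in the form given in \cite[Section 2]{BFKLS}.

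\begin{fact}\label{fact:SW}
For all $K,c>0$ there are $K',c'>0$ with the following property. If $n/8$ independent random edges are added to a graph with a $K,c$ component tail and susceptibility at most 2, then \whp\ the result has a $K',c'$ component tail.
\end{fact}

\section{Offline avoidance of giants}\label{sec:offline}

We will remove from $G_{n,m}$ a set $B$ containing all short cycles and all vertices of large degree. The edges touching $B$ will be colored essentially by stars, and the other edges so that all components are bounded. The two colorings must not connect to each other.

We start with graphs of bounded degree. Fact \ref{fact:GM} supplies one color class with small components, and our first lemma uses it to break up the other classes. Merker and Postle \cite{MP} proposed a strategy of this kind for decompositions into forests of bounded diameter. Choosing a sparse set of cut edges with the Local Lemma goes back to Alon \cite{Alon}, and bounded monochromatic components in graphs of bounded degree were studied in \cite{ADOV}.

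\begin{lemma}\label{lem:cut}
For all $r,D,s\ge2$ there are $g,K$ such that the following holds. Let $G$ have maximum degree at most $D$ and girth greater than $g$. Suppose that $G$ decomposes into pseudoforests $F_1,\dots,F_{r-1}$ and a graph $H$ whose components have order at most $s$. Then there is a set $X\subseteq\bigcup_iE(F_i)$ such that all components of $H\cup X$, and of each $F_i-X$, have order at most $K$.
\end{lemma}

\noindent\textbf{Proof.}\, Let $L=4s^2D^2$, let $k$ be sufficiently large in terms of $s$ and $D$, and let $g=ks+2L$. Since degrees are bounded, it is enough to bound the lengths of paths.

Set aside one edge from each cycle of each $F_i$, and root the remaining trees. The \emph{level} of a tree edge is the depth of its lower endpoint. A \emph{block} consists of the edges of levels $jL+1,\dots,(j+1)L$ lying below a single vertex of depth $jL$. The blocks partition the tree edges, and each is a tree with diameter at most $2L$ and at most $D^{L+1}$ edges. Independently for each block, choose one of its $L$ levels uniformly at random, and put its edges of that level into $X$. A descending path of length $2L$ passes through all $L$ levels of some block, so it meets $X$. Allowing for one edge that was set aside, every path in $F_i-X$ has length at most $8L$.

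A \emph{chain} is a path made of edges of $H$ and exactly $k$ tree edges, among which are its first and last edge. Its length is at most $ks$. Call it \emph{bad} if all its tree edges lie in $X$. By the girth assumption, the edges that a chain shares with a block form a subpath. The edges in one level of a block form vertex-disjoint stars. So a chain which can be bad has at most two edges in each block, and hence uses at least $k/2$ blocks. It is therefore bad with probability at most $L^{-k/2}=(2sD)^{-k}$.

The components of $H$ are trees, so a chain can be continued to its next tree edge in at most $sD$ ways. Thus each tree edge lies in at most $k(sD)^{k-1}$ chains, and each chain shares a block with at most $k^2D^{L+1}(sD)^{k-1}$ chains. For large $k$, Fact \ref{fact:LLL} gives an outcome with no bad chain. Then every path in $H\cup X$ has fewer than $k$ edges of $X$, and so has length less than $ks$. \hfill$\Box$

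\vspace{3mm}

Next we show that one color can be forbidden at each of a set of well-separated vertices. It is important that the required separation does not depend on $D$.

\begin{lemma}\label{lem:forbid}
For all $r,D\ge2$ and $d\ge1$ there are $g,K$ such that the following holds. Let $G$ satisfy the hypothesis of Fact \ref{fact:GM}, and have maximum degree at most $D$ and girth greater than $g$. Let $N$ be a set of vertices at pairwise distances greater than $d+4$, and let a color $c(u)$ be given for each $u\in N$. Then $G$ has an $r$-edge-coloring with all monochromatic components of order at most $K$, in which no edge at any $u\in N$ has color $c(u)$.
\end{lemma}

\noindent\textbf{Proof.}\, Decompose $G$ into pseudoforests $F_1,\dots,F_{r-1},H$, where the components of $H$ have at most $d$ edges. For each $u\in N$, make the following change. If $c(u)\ne r$, move all edges at $u$ into $H$. If $c(u)=r$, remove the star at $u$ from the decomposition and give it color 1, and move all other edges at the neighbors of $u$ into $H$.

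The edges moved on account of $u$ have both endpoints within distance 2 of $u$. So no path of the original $H$ connects edges moved for two different vertices of $N$. Each component of the new $H$ is therefore contained in an old component, or lies within distance $d+2$ of one vertex of $N$. In either case its order is at most $s=D^{d+3}$.

Apply Lemma \ref{lem:cut}, and give color $i$ to $F_i-X$ and color $r$ to $H\cup X$. The forbidden colors are avoided. Each removed star is an entire component of color 1, because all other edges touching it have color $r$. \hfill$\Box$

\vspace{3mm}

We now list the properties of the random graph that we need. Let $r,\epsilon,m$ be as in Theorem \ref{thm:offline}, and write $G=G_{n,m}$. Given $\alpha>0$, call a subgraph \emph{small} if it is connected and has at most $3\alpha\log n$ vertices. Degrees below are taken in $G$.

\begin{lemma}\label{lem:properties}
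There are $\alpha,\gamma>0$ such that for every $R\ge2$ there is a constant $D$ for which the following hold \whp.
\begin{description}
\item[(i)] Every vertex set $S$ spans at most $(r-\gamma)|S|$ edges.
\item[(ii)] Every small subgraph has at most one cycle.
\item[(iii)] If a small subgraph has a cycle, then all its vertices have degree at most $\Delta/(3r)$.
\item[(iv)] The degrees of any two or three vertices of a small subgraph sum to at most $1.02\Delta$.
\item[(v)] A small subgraph with $s\ge\alpha\log n$ vertices has fewer than $s/(2R)$ vertices of degree greater than $D$.
\end{description}
\end{lemma}

\noindent\textbf{Proof.}\, Take $\beta$ from Fact \ref{fact:basic}, and let $\gamma=\min\{1/2,\epsilon\beta^2/4\}$. Then \whp\ (i) holds for all sets of size at most $\beta n$. If it fails for a larger set $S$, fix one such set and add $\epsilon n/2$ new random edges. \textbf{Whp} at least $\gamma n$ of them fall inside $S$, which then spans more than $r|S|$ edges. But $G_{n,m+\epsilon n/2}$ is \whp\ $r$-orientable, and so has no such set. This proves (i).

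Let $c=3r$. Since $m\le rn$, any given $k$ edges are present with probability at most $(c/n)^k$. Consider configurations consisting of a tree on $s$ vertices, $a$ of which are marked, together with $j$ further edges among its vertices and $y$ further edges touching marked vertices. Their expected number is at most
\begin{equation}\label{eq:count}
\binom ns s^{s-2}\,2^s\,s^{2j}\binom{an}{y}\Big(\frac cn\Big)^{s-1+j+y}
\ \le\ n\,(2ec)^s\Big(\frac{cs^2}{n}\Big)^j\Big(\frac{eca}{y}\Big)^y ,
\end{equation}
where the last factor is omitted if $y=0$. Choose $\alpha$ so that $(2ec)^{3\alpha\log n}\le n^{1/(1000r)}$. Write $\ell=\log n/\log\log n$, so that \whp\ $\Delta=(1+o(1))\ell$. For bounded $a$, a constant $\theta>0$ and $y=\lceil\theta\ell\rceil$, the last factor in \eqref{eq:count} is $n^{-\theta+o(1)}$. We show that a failure of any of (ii)--(v) produces a configuration for which \eqref{eq:count} is at most a fixed negative power of $n$. Summing over $s$ then finishes the proof.

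For (ii), take $j=2$ and $y=0$. For (iii), use the cycle and a shortest path from it to the offending vertex, which has degree at most 2 in this subgraph. This gives $j=a=1$ and $y=\lceil\ell/(4r)\rceil$. For (iv), use a minimal subtree containing the given vertices. Only boundedly many of its edges touch them, so we may take $j=0$, $a\le3$ and $y=\lceil1.01\ell\rceil$. For (v), take a spanning tree, and mark $a=\lceil s/(2R)\rceil$ vertices of degree greater than $D$. They touch at least $aD/2-s$ non-tree edges. If $D\ge8R$ is a multiple of 4, we may take $j=0$ and $y=aD/4$. The last factor in \eqref{eq:count} is then $(4ec/D)^{aD/4}$, which is at most $n^{-2}$ for large $D$. \hfill$\Box$

\vspace{3mm}

\noindent\textbf{Proof of Theorem \ref{thm:offline}.}\, Let $M=\lceil\Delta/r\rceil$. The lower bound was noted in the introduction, so it suffices to find a coloring in which every monochromatic component has at most $M$ edges or has bounded order. Take $\alpha,\gamma$ from Lemma \ref{lem:properties}, let $d=\lceil r/\gamma\rceil$ and $R=d+6$, and take the corresponding $D$. Then take $g\ge R$ and $K$ from Lemma \ref{lem:forbid}. Assume that properties (i)--(v) hold.

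We first build a subgraph, whose components we call \emph{pieces}. Start with the cycles of length at most $g$, which are vertex-disjoint by (ii), and with all other vertices of degree greater than $D$ as one-vertex pieces. As long as possible, add a path of length at most $R$ whose two ends lie in pieces, but whose edges and interior vertices do not.

We claim that every piece has fewer than $\alpha\log n$ vertices. Following an argument from bootstrap percolation \cite{AL}, consider the first piece to reach this order, and say it has $s$ vertices. It was formed from at most two earlier pieces and one path, so it is small. By (ii) it has at most one cycle. Hence it was assembled from at most one initial cycle and some number $a$ of one-vertex pieces, using at most $a+1$ paths. Thus $s\le g+a+(a+1)R$, which gives $a\ge s/(2R)$ for large $n$. This contradicts (v).

Let $B$ be the vertex set of the final pieces, which are the components of $G[B]$. Let $N$ be the set of vertices outside $B$ with a neighbor in $B$. Each $u\in N$ has only one such neighbor, since the process has stopped. Moreover, distinct $u,u'\in N$ are at distance greater than $d+4$ in $G-B$. Otherwise we would get either a path that could still be added, or a cycle of length at most $R\le g$ not contained in $B$.

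For a piece $P$, let $P^+$ consist of all edges touching $P$. The graphs $P^+$ are vertex-disjoint, and each is obtained from its piece by attaching leaves. We color each of them so that all monochromatic components have at most $M$ edges.

\begin{description}
\item[Case 1: $P$ has a cycle.] Delete one edge of the cycle, and root the resulting tree in $P$. Color its edges 1 or 2 according to the parity of their level. The monochromatic components are stars, with at most $\Delta/(3r)$ edges by (iii). Restoring the deleted edge in color 1 creates a component with at most $2\Delta/(3r)+1\le M$ edges.

\item[Case 2: $P$ is a tree.] Root $P^+$ at a vertex of $P$ of largest degree, and divide the edges at the root as evenly as possible among the $r$ colors. Working downwards, divide the child edges of each other vertex $v$ as evenly as possible among the $r-1$ colors not used on its parent edge. All monochromatic components are stars, and those centered at the root have at most $M$ edges. By (iv), every other vertex $v$ has degree at most $0.51\Delta$. If $r\ge3$, then $0.51/(r-1)<1/r$, so the stars centered at $v$ also have at most $M$ edges.

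If $r=2$, the rule fails only when some non-root vertex $v$ has more than $M$ children. In that event, (iv) shows that the root has degree at most $0.52\Delta$, and that all vertices of $P$ other than $v$ and the root have degree at most $0.02\Delta$. We change the rule at $v$ only. We give $M$ of its child edges the color not used on its parent edge, and give the remaining ones, at most $0.01\Delta$ in number, the color of its parent edge. These join a star centered at the parent of $v$, and form a component with at most $0.27\Delta+1\le M$ edges.
\end{description}

For $u\in N$, let $c(u)$ be the color of the edge from $u$ to $B$. The graph $G-B$ has maximum degree at most $D$ and girth greater than $g$, and by (i) it satisfies the hypothesis of Fact \ref{fact:GM}. Color it using Lemma \ref{lem:forbid}. Every monochromatic component of $G$ now lies within a single $P^+$, and has at most $M$ edges, or lies within $G-B$, and has order at most $K$. \hfill$\Box$

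\section{Online creation of giants}\label{sec:online}

We work in continuous time, and assume that $r$ exceeds a large absolute constant. Smaller $r$ can be covered by increasing $\kappa$, since then (i) becomes vacuous and (ii) follows by coloring the edges at random.

\subsection{Lower bound}

As in \cite{BKr, SW, BFKLS}, we control the susceptibility. Some color receives only a $1/r$ share of the edges, suitably weighted, and this limits what its ordinary components can contribute. To handle exceptionally large components we introduce a sequence of at most $1+\log^*r$ potentials, each of which controls the next.

Fix an algorithm. Let $\eta=10^{-12}$, and let $T=\tau_r-\kappa_0$, where $\kappa_0$ is defined by $10e^{-2\kappa_0}=\eta/16$. We may assume that $T\ge100$. At time $t\in[0,T]$, we always write $s=T-t$ for the remaining time.

Let $w_0=1+T$ and $w_{j+1}=7\log w_j$, and let $J$ be the first index with $w_J\le100$. Then $w_J>32$, and $w_{j+1}\le w_j/3$ for $j<J$. By induction, $w_j\le14\log^{(j)}w_0$ as long as $\log^{(j)}w_0\ge3$. For the last such $j$ we have $w_j\le14e^3$, and so $w_{j+1}<100$. Hence $J\le\log^*w_0\le\log^*r$. Define thresholds
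\[
\Lambda_0=5Te^{2T},\qquad \Lambda_{j+1}=2\Big(1+\frac1{w_j}\Big)\Lambda_j .
\]
Since $\prod_{j<J}(1+1/w_j)\le2$ and $T\le\log r$, the choice of $T$ gives
\begin{equation}\label{eq:Lambda}
\Lambda_J\ \le\ 10\cdot2^{\log^*r}e^{2T}\log r\ =\ \eta r/16 .
\end{equation}

Let $\Gamma_k$ be a sum of $k$ independent exponential variables of mean 1, and put
\[
V_j(t,k)=\E{(e^{2s}\Gamma_k-\Lambda_j)_+^2}.
\]
One may think of $e^{2s}\Gamma_k$ as the projected final order of a component that now has order $k$. Integration by parts gives $\E{\Gamma_kf'(\Gamma_k)}=k\,\E{f(\Gamma_{k+1})-f(\Gamma_k)}$ for continuously differentiable $f$ of polynomial growth. Therefore
\begin{equation}\label{eq:harmonic}
\frac{\partial}{\partial t}V_j(t,k)+2k\big(V_j(t,k+1)-V_j(t,k)\big)=0 .
\end{equation}

Now fix a color. Summing over its components $C$ at time $t$, including singletons, define
\[
x(t)=\frac1n\sum_C|C|(|C|-1),\qquad A_j(t)=\frac1n\sum_CV_j(t,|C|).
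\]
The susceptibility of this color is $1+x$, and $\frac1n\sum_{|C|\ge2}|C|^2\le2x$. Also,
\[
A_j(0)=2\exp(4T-\Lambda_je^{-2T})\le2e^{-T}\le\eta^2 .
\]

The processes that we consider have nonnegative jumps, which occur only when an edge receives our color. By the \emph{drift} of such a process we mean its expected rate of change if the next edge is sure to receive our color. Whatever the algorithm does, the process is at most its initial value, plus the integral of its drift, plus a martingale.

\begin{lemma}\label{lem:drift}
The drift of $A_j$ is at most $8e^{4s}x^2$. For $j\ge1$, it is also at most $32w_{j-1}^2\,xA_{j-1}$.
\end{lemma}

\noindent\textbf{Proof.}\, The function $\phi(y)=(y-\Lambda_j)_+^2$ satisfies, for $a,b\ge0$,
\begin{equation}\label{eq:phi}
0\ \le\ \phi(a+b)-\phi(a)-\phi(b)=\int_0^a\!\!\int_0^b\phi''(u+v)\,dv\,du\ \le\ 2ab\,\one_{a+b>\Lambda_j}.
\end{equation}
In particular, the jumps of $A_j$ are nonnegative. A component of order $k$ is joined to a singleton at rate at most $2k$, and this raises $nA_j$ by at most $V_j(t,k+1)-V_j(t,k)$. By \eqref{eq:harmonic}, these contributions are cancelled by the time derivative.

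Two components of orders $k,l\ge2$ are joined at rate $2kl/n$. Let $a$ and $b$ be independent copies of $e^{2s}\Gamma_k$ and $e^{2s}\Gamma_l$. By \eqref{eq:phi}, the drift is at most
\[
\frac2{n^2}\sum_{C,C'}kl\;\E{ab\,\one_{a+b>\Lambda_j}},
\]
summed over ordered pairs of non-singleton components, with $k=|C|$ and $l=|C'|$. Dropping the indicator gives the first bound. For the second, note that one of $a,b$ must exceed $\Lambda_j/2$. By symmetry, the drift is at most
\[
\frac{8x}{n}\sum_C\E{a}\,\E{a\one_{a>\Lambda_j/2}}\ \le\ \frac{8x}{n}\sum_C\E{a^2\one_{a>\Lambda_j/2}},
\]
where we used that increasing functions of $a$ are positively correlated. Finally, $a>\Lambda_j/2=(1+1/w_{j-1})\Lambda_{j-1}$ implies that $a\le2w_{j-1}(a-\Lambda_{j-1})$. \hfill$\Box$

\vspace{3mm}

Next we split the increments of $x$ into two parts. Let $\theta(t)=2\Lambda_Je^{-2s}$. An edge of our color joining components of orders $k\ge l$ raises $x$ by $2kl/n$. Let $Y$ be the process which starts at 0, and at such an edge jumps by $2(k-\theta)_+/n$ if $l=1$, and by $2kl/n$ if $l\ge2$. Then
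\begin{equation}\label{eq:split}
x(t)\ \le\ Y(t)+\frac2n\sum_{u\le t}\theta(u),
\end{equation}
where $u$ runs over the arrival times of the edges of our color. We compare $x$ with
\[
\bar x(t)=\eta(1+s)^2e^{-2s},
\]
which is increasing in $t$ and at most $\eta$. Let $\sigma$ be the first time that $x>\bar x$, or $T$ if there is no such time.

\begin{lemma}\label{lem:bootstrap}
\textbf{Whp}, for every color and at all times $t\le\sigma$, all components of that color have order $O(\log n)$, and $Y(t)\le\bar x(t)/4$.
\end{lemma}

\noindent\textbf{Proof.}\, Divide time into intervals of length $1/10$. \textbf{Whp} each contains at most $n/8$ edges. At the start of any interval that begins before $\sigma$, the susceptibility of our color is at most 2. Applying Fact \ref{fact:SW} once per interval, we see that \whp\ all components have order $O(\log n)$ up to and including time $\sigma$.

If we stop our processes as soon as a component has order above $\log^2n$, then the jumps of $Y$ and the $A_j$ are $O(\log^4n/n)$. The associated martingales have variance $O(\log^8n/n)$. By Doob's inequality, \whp\ they are all $o(1)$ throughout $[0,\sigma]$. Assume that these events hold for every color.

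We claim that $A_j\le2\eta^2w_j^5$ on $[0,\sigma]$ for every $j\le J$. The first bound in Lemma \ref{lem:drift} shows that each $A_j$ has drift at most $8\eta^2(1+s)^4$ before time $\sigma$. Hence $A_0\le\eta^2+\frac85\eta^2w_0^5+o(1)$, which proves the claim for $j=0$. For $A_{j+1}$, use the first bound when $s\le w_{j+1}-1$, and the second bound otherwise. Since $\bar x\le2\eta e^{-s}$ and $e^{-w_{j+1}}=w_j^{-7}$, we obtain
\begin{align*}
A_{j+1}\ &\le\ \eta^2+\frac85\eta^2w_{j+1}^5+32w_j^2\cdot2\eta^2w_j^5\int_{w_{j+1}-1}^\infty2\eta e^{-s}\,ds+o(1)\\
&=\ \eta^2+\frac85\eta^2w_{j+1}^5+128e\,\eta^3+o(1).
\end{align*}
This is at most $2\eta^2w_{j+1}^5$, because $w_{j+1}>32$. The claim follows, and in particular $A_J\le2\cdot10^{10}\eta^2$.

By Jensen's inequality, $k(k-\theta)_+\le(k-\theta/2)_+^2\le e^{-4s}V_J(t,k)$. So before time $\sigma$, the drift of $Y$ is at most
\[
\frac4n\sum_C|C|(|C|-\theta)_++8x^2\ \le\ 4e^{-4s}A_J+8\bar x^2\ \le\ 10^{11}\eta^2e^{-2s}.
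\]
Integrating gives $Y(t)\le\eta e^{-2s}/20+o(1)\le\bar x(t)/4$. \hfill$\Box$

\vspace{3mm}

\noindent\textbf{Proof of Theorem \ref{thm:online}(i).}\, Give an edge arriving at time $u\le T$ the weight $(1+T-u)^{-2}$. The total weight has mean less than $nT/(1+T)$ and variance $O(n)$, so \whp\ it is at most $n$. Some color then has total weight at most $n/r$. The conclusion of Lemma \ref{lem:bootstrap} holds for all colors at once, so we may apply it to this one.

For $u\le t$ we have
\[
\theta(u)=\frac{2\Lambda_J}{\eta}\cdot\frac{\bar x(u)}{(1+T-u)^2}\ \le\ \frac{2\Lambda_J}{\eta}\cdot\frac{\bar x(t)}{(1+T-u)^2}.
\]
By \eqref{eq:Lambda}, the second term in \eqref{eq:split} is therefore at most $4\Lambda_J\bar x(t)/(\eta r)\le\bar x(t)/4$. Thus $x(\sigma)\le\bar x(\sigma)/2$. If $\sigma<T$, then right-continuity would give $x(\sigma)\ge\bar x(\sigma)$. So $\sigma=T$, and this color has all components of order $O(\log n)$ at time $T$. By then, \whp\ at least $(T-1)n$ rounds have been played. \hfill$\Box$

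\subsection{Upper bound}

A \emph{cluster} is a set of vertices, with an assigned color, which lies within one component of that color. For real $K\ge1$, we say that it has \emph{size} $K$ if it has exactly $\lceil K\rceil$ vertices. We may discard clusters at will, and may trim a cluster to any smaller size. The numbers of vertices in our clusters will be bounded independently of $n$.

The basic operation, which we call \emph{spreading}, starts from a family of disjoint clusters, ranked in some order. Label each vertex with the cluster containing it, if there is one. When an edge arrives with at least one labeled endpoint, take the highest label on its endpoints. Give the edge the color of that label, and give that label to both endpoints. Other edges are colored arbitrarily unless we say otherwise. At the end, each cluster is replaced by the set of vertices that carry its label. These sets are again disjoint clusters, if nonempty.

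\begin{lemma}\label{lem:spread}
Fix $\lambda\ge1$ and $0<\xi\le1/10$, and spread for time $\frac12\log\lambda$. Let $\mathcal F$ consist of $\Omega(n)$ of the clusters, each of size $K\ge\xi^{-3}$. Suppose that these clusters, together with all clusters ranked above any of them, cover at most $\xi^2n/\lambda$ vertices. Then \whp\ all but at most $4\xi|\mathcal F|$ members of $\mathcal F$ end with at least $(1-2\xi)\lambda K$ vertices.
\end{lemma}

\noindent\textbf{Proof.}\, For a set $S$, let $R(S)$ be the set of vertices reachable from $S$ by paths with increasing arrival times, including $S$ itself. Fix $C\in\mathcal F$, let $k=|C|$, and let $U$ be the union of the clusters ranked above $C$. The vertices whose final label is $C$ are exactly those of $R(C)\setminus R(U)$.

As time passes, $|R(C)|$ jumps from $j$ to $j+1$ at rate $2j(n-j)/n$. So it is dominated by the Yule process, and converges to it in distribution. By Fact \ref{fact:yule} and Chebyshev's inequality, $|R(C)|<(1-\xi)\lambda k$ has probability at most $1/(k\xi^2)+o(1)\le\xi+o(1)$.

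For a vertex $v$, consider the set of vertices from which $v$ is reachable. By time reversal, its size is dominated by the variable $Y$ of Fact \ref{fact:yule}. Given its size, its elements other than $v$ form a uniformly random set. Hence
\begin{equation}\label{eq:reach}
\mathbb P[v\in R(S)]\le\frac{(\lambda-1)|S|}{n-1}\qquad\text{for } v\notin S.
\end{equation}
Similarly, a vertex outside $C\cup U$ lies in $R(C)\cap R(U)$ with probability at most $2(\lambda-1)^2k|U|/((n-1)(n-2))$. Using \eqref{eq:reach} for the vertices of $C$ and $U$, we get
\[
\E{|R(C)\cap R(U)|}\ \le\ (1+o(1))\,2\lambda(\lambda-1)\frac{k|U|}{n}\ \le\ (2+o(1))\xi^2\lambda k .
\]
By Markov's inequality, this intersection exceeds $\xi\lambda k$ with probability at most $2\xi+o(1)$. So the expected number of members of $\mathcal F$ that end too small is at most $(3\xi+o(1))|\mathcal F|$.

Inserting one edge can change the final labels only at vertices reachable from its endpoints. The number of these has bounded second moment, so Fact \ref{fact:poincare} completes the proof. \hfill$\Box$

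\vspace{3mm}

A \emph{$(\rho,K)$-system} is a family of disjoint clusters of size $K$, with $\rho n/r^2$ clusters of each color. It covers at most $2\rho Kn/r$ vertices. To finish the game we will need $K$ of order $r$, but only a constant $\rho$. The next lemma trades a surplus in $\rho$ for a factor of nearly 2 in $K$, over and above the growth from spreading. A small reserve of highly ranked clusters grows almost undisturbed, and repeatedly supplies a larger population in which mergers take place.

\begin{lemma}\label{lem:double}
The following holds for every sufficiently large absolute constant $\rho_*$. Let $\rho_*\le\rho\le r^{1/4}$ and $\log\rho\le K\le r/\rho^2$, and put $\rho'=(\log\rho)^{1/10}$. There are $t>0$ and $K'$, with
\[
2\Big(1-\frac{15}{\rho'}\Big)e^{2t}K\ \le\ K'\ \le\ \frac{r}{(\rho')^2},
\]
and an online algorithm which \whp\ turns any $(\rho,K)$-system into a $(\rho',K')$-system in time $t$.
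\end{lemma}

\noindent\textbf{Proof.}\, Let $\delta=1/\rho'$, which is as small as we wish, and note that $\rho=\exp(\delta^{-10})$. Set
\[
h=\lceil\delta^{-9}\rceil,\qquad\xi=\delta^{10},\qquad\mu=\delta^{21},\qquad\lambda=\delta^{-18}.
\]
The algorithm has a bounded number of steps, and we assume as we go that each high-probability event occurs. Lemma \ref{lem:spread} is applied separately to each color and each kind of cluster. After each application we discard the clusters that failed to grow, and trim the others.

First spread for time $\frac12\log\lambda_0$, where $\lambda_0=2\mu r/(\rho K)\ge2\mu\rho>1$. The system covers at most $4\mu n/\lambda_0$ vertices, and $K\ge\delta^{-3}$, so Lemma \ref{lem:spread} applies with $\delta$ in place of $\xi$. In each color we obtain $(1-4\delta)\rho n/r^2$ clusters of size $K_0=(1-2\delta)\lambda_0K$. We keep $\mu n/(rK_0)$ of them. Define
\[
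K_j=(1-2\xi)^2\lambda e^{2\delta}K_{j-1}\qquad(1\le j\le h).
\]
We have $r^{1/2}\le K_0\le r/\rho$ and $(\lambda e^{2\delta})^h\le\rho^{1/4}$. Hence
\begin{equation}\label{eq:sizes}
\xi^{-3}\le K_0\le\dots\le K_h\le r\rho^{-3/4}.
\end{equation}

There now follow $h$ stages. After stage $j$, each color will have $\mu n/(rK_j)$ \emph{ordinary} clusters of size $K_j$, and at most $j\delta^7n/r^2$ \emph{doubled} clusters of size $2(1-5\delta)K_j$, all disjoint. This holds for $j=0$.

At the start of stage $j$, put a $2/\lambda$ fraction of the ordinary clusters of each color in \emph{reserve}, and call the rest \emph{candidates}. Call the reserved and doubled clusters \emph{high}, and rank them above the candidates. By \eqref{eq:sizes}, the doubled clusters cover at most $4h\delta^7\rho^{-3/4}n\le2\mu n/\lambda$ vertices. So the high clusters cover at most $6\mu n/\lambda\le\xi^2n/\lambda$ vertices, and all clusters together cover at most $4\mu n\le\delta^2n/\lambda$. The stage has two steps.

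\begin{description}
\item[Step 1.] Spread for time $\frac12\log\lambda$. By Lemma \ref{lem:spread}, a $1-4\xi$ fraction of the high clusters of each kind grow by a factor of $(1-2\xi)\lambda$. Also, a $1-4\delta$ fraction of the candidates reach size $(1-2\delta)\lambda K_{j-1}$. After trimming, the high clusters cover at most $6\mu n\le\xi^2e^{-2\delta}n$ vertices.

\item[Step 2.] Spread only the high clusters, for time $\delta$. Again a $1-4\xi$ fraction of each kind grow, now by a factor of $(1-2\xi)e^{2\delta}$. Meanwhile, if an edge has no labeled endpoint and joins two candidates of the same color, give it that color.
\end{description}

The surviving old doubled clusters now have size $2(1-5\delta)K_j$. The surviving reserved clusters have size $K_j$, and in each color their number is at least
\[
(1-4\xi)^2\,\frac2\lambda\cdot\frac{\mu n}{rK_{j-1}}\ \ge\ \frac{\mu n}{rK_j}.
\]
They provide the ordinary clusters for the next stage.

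It remains to extract new doubled clusters from the candidates. Let $Z$ be the set of labeled vertices at the end of Step 2. By \eqref{eq:reach}, each vertex of a candidate lies in $Z$ with probability at most $\mu$. Fact \ref{fact:poincare} applies as in the last proof, so \whp\ $Z$ contains at most a $\delta^2$ fraction of the candidate vertices of each color. Thus all but a $\delta$ fraction of these candidates keep a $1-\delta$ fraction of their vertices outside $Z$. In each color we can therefore select
\[
Q=\frac{\mu n}{2rK_{j-1}}\quad\text{candidates, trimmed to avoid $Z$ and to have size}\quad K^*=(1-3\delta)\lambda K_{j-1}.
\]

For any fixed set $Z_1$, the event $Z=Z_1$, and the labels on this event, depend only on the edges touching $Z_1$. So given $Z$ and the labels, the edges that arrived outside $Z$ during Step 2 still have their original distribution. The selected candidates of one color are therefore joined to each other, by edges of that color, according to a binomial random graph $G_{Q,p}$ with $p=(2+o(1))\delta\lceil K^*\rceil^2/n$. By \eqref{eq:sizes}, $Qp\le\lambda^2K_h/r\le1/10$. Since $\mu\lambda=\delta^3$, the number of isolated edges of this random graph is \whp
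\[
(1+o(1))\frac{Q^2p}{2}e^{-2Qp}\ \ge\ \frac{\delta^7n}{8r^2}.
\]
Each isolated edge unites two candidates into a cluster with at least $2K^*\ge2(1-5\delta)K_j$ vertices. In each color we keep $\delta^7n/(8r^2)$ of these as new doubled clusters, and discard the other candidates. This completes the stage.

Note that $h\xi\le2\delta$. After stage $h$, each color has at least $(1-4\xi)^{2h}h\delta^7n/(8r^2)\ge\rho'n/r^2$ doubled clusters, of size $K'=2(1-5\delta)K_h$. If $t$ is the total time used, then
\[
K_h=(1-2\delta)(1-2\xi)^{2h}e^{2t}K\ \ge\ (1-10\delta)e^{2t}K .
\]
This gives the lower bound on $K'$, and the upper bound follows from \eqref{eq:sizes}. \hfill$\Box$

\vspace{3mm}

\noindent\textbf{Proof of Theorem \ref{thm:online}(ii).}\, The algorithm has three phases.

In the first phase, call $n/2$ vertices \emph{roots}, and divide them equally among the colors. Treat them as one-vertex clusters, and spread for time $1/2$. Let $k=\lceil\frac14\log r\rceil$. Call a root \emph{lucky} if its component in the uncolored graph is a tree on $k$ vertices, with no other root, in which arrival times increase along paths leaving the root. Such a tree is monochromatic in the color of its root. To count these trees, choose the other vertices in order of arrival, then their parents, and then the arrival times, and require that no other edge touches the tree. This shows that a root is lucky with probability
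\[
(1+o(1))\Big(\frac n2\Big)^{k-1}(k-1)!\,\Big(\frac2n\Big)^{k-1}\frac{2^{-(k-1)}}{(k-1)!}\,e^{-k}\ =\ (2+o(1))(2e)^{-k}.
\]
Inserting an edge changes the number of lucky roots by at most 2, and $(2e)^{-k}\ge r^{-1/2}$. By Fact \ref{fact:poincare}, \whp\ we obtain a $(\rho_0,k)$-system with $\rho_0=r^{1/4}$.

In the second phase, let $\rho_{j+1}=(\log\rho_j)^{1/10}$, and let $I$ be the first index with $\rho_I<\rho_*$. Apply Lemma \ref{lem:double} with $\rho=\rho_0,\dots,\rho_{I-1}$ in turn. Its hypotheses hold at the start, and each application preserves the conditions on $K$. The $\rho_j$ decrease at least geometrically, and $\rho_I\ge(\log\rho_*)^{1/10}$. So for large $\rho_*$, we have $\prod_{j=1}^I(1-15/\rho_j)\ge1/2$. At the time $t$ when this phase ends, \whp\ we have a $(\rho_I,K)$-system with $\rho_I\ge1$ and
\begin{equation}\label{eq:final}
2^{I-1}e^{2t-1}k\ \le\ K\ \le\ r .
\end{equation}
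By induction, $\log\rho_j\ge\frac1{20}\log^{(j+1)}r$ as long as $\log^{(j+1)}r\ge2\log20$. Hence $I\ge\log^*r-\kappa_1$ for an absolute constant $\kappa_1$.

In the third phase, keep only a $(1/200,K)$-system, and apply Lemma \ref{lem:spread} with $\lambda=r/K$ and $\xi=1/10$. In each color this gives $Q=0.003\,n/r^2$ clusters of size $0.8r$. For the next 300 units of time, give each edge that joins two clusters of the same color that color. The clusters of one color are then joined according to $G_{Q,p}$, where
\[
Qp\ \ge\ (1+o(1))\cdot0.003\cdot600\cdot0.64\ >\ 1.1 .
\]
By the Erd\H{o}s--R\'enyi theorem, \whp\ an absolute positive fraction of them lie in one component. So every color has a component of order at least $n/(\kappa r)$, if $\kappa$ is large enough.

By \eqref{eq:final}, the total time is
\[
t+\frac12\log\frac rK+300\ \le\ \frac12\log\frac{r}{2^Ik}+301\ \le\ \tau_r+\kappa_2
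\]
for an absolute constant $\kappa_2$. \textbf{Whp} this takes at most $(\tau_r+\kappa_2+1)n$ rounds. \hfill$\Box$

\section{Concluding remarks}

Together with \cite{BFKLS, SST}, Theorem \ref{thm:offline} shows that $\mc_r(G_{n,m})$ jumps from the trivial bound $\lceil\Delta/r\rceil+1$ to linear size as $m/n$ crosses $\psi_r$. It would be interesting to know how it grows when $m=(\psi_r-o(1))n$. The proof also shows that below the threshold there is a coloring in which every monochromatic component has bounded diameter. For general graphs, the analogous statement about forests is a conjecture of Merker and Postle \cite{MP}. Our argument does not settle it, because Lemma \ref{lem:cut} needs bounded degree and large girth.

We made no attempt to optimize the constant $\kappa$ in Theorem \ref{thm:online}, and the theorem says nothing new about small $r$. In particular, for two colors we do not improve the bounds $(2-\sqrt2-o(1))n$ and $0.733n$ of \cite{BFKLS} for online creation, and we have not addressed online avoidance. Finding the exact thresholds of these two-color games remains an attractive problem.

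\end{document}
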